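\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\Ha}{\mathscr{H}^2}
\let\div\relax
\DeclareMathOperator{\div}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}

\title{On the distribution of heat in non-integrable magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the equilibrium temperature of a strongly magnetized plasma in the limit of vanishing transverse diffusivity. The magnetic field is fixed, has a non-vanishing toroidal component, and may contain islands, chaos and invariant tori in any arrangement. We prove that the normalized thermal resistance converges to the modulus of the family of invariant tori separating the walls. Thus the heat flux is of the order of the transverse diffusivity if and only if this modulus is positive. In that case the temperature converges to a continuous function, almost all of whose isotherms are invariant tori. If the closed field lines have zero volume, the limit is an explicit integral over the surviving tori. We then settle the conjecture of Paul--Hudson--Helander that the volume in which parallel diffusion dominates tends to the volume of non-integrability. The region in question does withdraw from the KAM tori, but the conjectured equality is false. In their own single-island model we compute its limit, which is a proper part of the island.
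\end{abstract}

\maketitle

\section{Introduction}

Heat in a strongly magnetized plasma travels much more easily along the magnetic field $B$ than across it. The standard steady model, due to Braginskii \cite{Br}, is
\begin{equation}\label{model}
\div(b\nabla_bT+\ve\nabla_b^\perp T)=0,\qquad b=\tfrac{B}{|B|},\quad \nabla_b=b\cdot\nabla,\quad \nabla_b^\perp=\nabla-b\nabla_b,
\end{equation}
where $\ve\in(0,1)$ is the ratio of the transverse to the parallel diffusivity. One would like to know what the temperature looks like as $\ve\to0$, and how much heat escapes.

Drivas, Ginsberg and Grayer \cite{DGG} found the limit for fields that are fibered by invariant tori and obey a quantitative ergodicity condition. They also treated perturbations of such fields of size at most $\ve^{1/2}$. An actual field without symmetry does not become more integrable as $\ve$ decreases. It typically has a Cantor family of KAM tori, with islands and chaotic layers in between. The temperature is then expected to be a devil's staircase, in line with Grad's picture of the pressure \cite{Grad} and the computations of Hudson and Breslau \cite{HB}. Here we find the limit for a fixed field, with no assumption of integrability or smallness.

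Let $D$ be a toroidal shell with smooth, positively oriented coordinates $(\psi,\theta,\phi)\in[0,1]\times\T^2$, where $\T=\R/2\pi\mathbb Z$. Its walls are $S_-=\{\psi=0\}$ and $S_+=\{\psi=1\}$. Any smooth metric is allowed, so $D$ may be a region of $\R^3$ or a flat periodic slab. We assume throughout that $B$ is smooth and that
\begin{equation}\label{standing}
\div B=0,\qquad B\text{ is tangent to }S_\pm,\qquad B\cdot\nabla\phi>0 .
\end{equation}
The coordinate $\psi$ need not be a first integral. Following the field lines once around the torus defines a return map $f$ of the annulus $\Sigma=\{\phi=0\}$, which preserves a smooth area form. Let $T_\ve$ solve \eqref{model} with $T_\ve=0$ on $S_-$ and $T_\ve=1$ on $S_+$. The heat flux through either wall is
\begin{equation}\label{flux}
Q_\ve=\int_D|\nabla_bT_\ve|^2+\ve|\nabla_b^\perp T_\ve|^2 .
\end{equation}
We write $|\cdot|$ for volume and $\Ha$ for two-dimensional Hausdorff measure.

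\begin{defi}\label{defflux}
A \emph{flux surface} is the union $S$ of the field lines through a rectifiable Jordan curve $C$ in the interior of $\Sigma$, where $f(C)=C$ and $C$ separates the two boundary circles. Its \emph{rotational transform} is the rotation number of $f|_C$. The \emph{modulus} of $B$ is
\[
R=\inf\Big\{\int_D\varrho^2\ :\ \varrho\ge0\text{ is Borel, and }\int_S\varrho\,\rmd\Ha\ge1\text{ for every flux surface }S\Big\}.
\]
\end{defi}

A flux surface is an invariant topological torus of finite area, and $R$ is the modulus of the family of these tori in the sense of Fuglede \cite{Fu}. It is zero if the family is empty. Our main result says that this purely geometric quantity is the limiting thermal resistance.

\begin{theorem}\label{main}
For every $B$ satisfying \eqref{standing},
\begin{equation}\label{law}
\frac{\ve}{Q_\ve}\searrow R\qquad\text{as }\ve\searrow0 .
\end{equation}
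If $R>0$, there is a continuous function $T_0\in H^1(D)$, constant along field lines, such that
\begin{equation}\label{conv}
\|T_\ve-T_0\|_{H^1(D)}+\ve^{-1/2}\|\nabla_bT_\ve\|_{L^2(D)}\to0 .
\end{equation}
For almost every $c\in(0,1)$ the isotherm $\{T_0=c\}$ is a flux surface.
\end{theorem}

Hence $Q_\ve=O(\ve)$ if and only if $R>0$. A family of invariant tori of positive modulus insulates the plasma, however rough the tori are. Conversely, nothing else does: a bound $Q_\ve=O(\ve)$ forces the field to have uncountably many invariant tori.

The proof is in \S\ref{secmain}. It is well known that strongly anisotropic or strongly advected problems lead to variational problems on the space of $H^1$ first integrals \cite{BHN,CKRZ,DDN}, and the variational principle for \eqref{model} is discussed in \cite{HHP}. The question is what these first integrals are when the field is not integrable. For steady planar flows a question of this kind was answered in \cite{Zl}. We show that the minimizing first integral obeys a maximum principle on the cross-section, which makes it continuous and makes its level sets into invariant curves. The identity \eqref{law} is then a dynamical version of the duality between capacity and the modulus of separating surfaces \cite{Zi}, in which only invariant surfaces are counted.

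To compute the limit, we assign a conductance to each torus. If a flux surface $S$ has irrational rotational transform, the flow of $B$ on $S$ has a unique invariant probability measure $\mu_S$.

\begin{defi}
A flux surface $S$ is \emph{regular} if its rotational transform is irrational, $\Ha|_S$ is absolutely continuous with respect to $\mu_S$, and
\[
\Gamma(S):=\int_S\Big(\frac{\rmd\Ha}{\rmd\mu_S}\Big)^2\rmd\mu_S<\infty .
\]
We denote by $G$ the union of the regular flux surfaces.
\end{defi}

Every smooth flux surface on which the return map is smoothly conjugate to an irrational rotation is regular. In particular, KAM tori are regular. On a regular surface $\mu_S$ has full support, so every field line is dense. Distinct regular surfaces are therefore disjoint, and we may regard $\Gamma$ as a function on $G$. In place of the ergodicity condition of \cite{DGG} we assume only that
\begin{equation}\label{H}
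\text{the union of the closed field lines has zero volume.}
\end{equation}
If $f$ is real analytic, then \eqref{H} holds unless every field line is closed.

\begin{theorem}\label{formula}
Assume \eqref{H}. Then $G$ and $\Gamma$ are Lebesgue measurable, and
\begin{equation}\label{Rformula}
\lim_{\ve\to0}\frac{\ve}{Q_\ve}=\int_G\frac1\Gamma .
\end{equation}
In particular, $Q_\ve=O(\ve)$ if and only if $|G|>0$. In that case $\{\nabla T_0\ne0\}=G$ up to a null set, and
\begin{equation}\label{Tformula}
T_0(x)=\frac1R\int_{G_x}\frac1\Gamma\qquad\text{for every }x\in D,
\end{equation}
where $G_x$ is the union of the regular flux surfaces that separate $x$ from $S_-$.
\end{theorem}

If $B$ is fibered and $V$ is the volume enclosed between $S_-$ and a flux surface, then $\mu_S=\Ha/|\nabla V|$ and $\Gamma(S)=\int_S|\nabla V|\,\rmd\Ha$. Formula \eqref{Tformula} then reduces to the effective profile of \cite{DGG}. The theorem says that the same formula holds without integrability, provided one integrates only over the tori that survive. Islands and chaotic layers contribute no resistance, and $T_0$ is locally constant off $\overline G$. When $G$ is nowhere dense and has positive volume, $T_0$ is the expected devil's staircase.

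KAM theory supplies many fields with $|G|>0$. Recall the Hamiltonian representation
\begin{equation}\label{clebsch}
B=\nabla\psi\times\nabla\theta+\nabla\phi\times\nabla\chi .
\end{equation}

\begin{cor}\label{kam}
(i) Assume \eqref{H}. If $B$ has a single $C^\infty$ flux surface with Diophantine rotational transform, then $|G|>0$.

(ii) Let $B$ be given by \eqref{clebsch} with $\chi=\chi_0(\psi)+\delta\chi_1(\psi,\theta,\phi)$. Suppose that $\chi_0,\chi_1$ are real analytic, that $\chi_0''$ does not vanish, and that $\pa_\theta\chi_1=0$ on $S_\pm$. Then for every sufficiently small fixed $\delta$, condition \eqref{H} holds and $|D\setminus G|\le C|\delta|^{1/2}$.

In both cases $Q_\ve=O(\ve)$, and $T_\ve$ converges in $H^1(D)$ to \eqref{Tformula}.
\end{cor}

No Diophantine condition enters Theorem \ref{formula}. For fields with magnetic shear, one comes out as a conclusion.

\begin{cor}\label{shear}
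Assume \eqref{H} and $R>0$. Suppose that $f$ is a twist map, that is, $\pa_\psi(\theta\circ f)$ does not vanish. Then for almost every $c\in(0,1)$ the isotherm $\{T_0=c\}$ has Diophantine rotational transform.
\end{cor}

Our last results concern a conjecture of Paul, Hudson and Helander \cite{PHH}. They introduced the region in which parallel diffusion dominates,
\[
\mathcal N(\ve)=\big\{|\nabla_bT_\ve|^2\ge\ve|\nabla_b^\perp T_\ve|^2\big\},
\]
and conjectured that its volume tends to the volume of non-integrability as $\ve\to0$. They describe the latter as the volume detected by converse KAM theory \cite{KMM}. This is the volume through which no invariant torus of the class of the walls passes, and it includes the islands. The quantity $|\mathcal N(\ve)|$ has since been used to assess stellarator equilibria \cite{Ba,Zh}. An upper bound for it is proved in \cite{DGG} when the perturbation vanishes with $\ve$. We prove the upper bound for fixed fields, and we give a modified region whose limit is exactly the complement of the regular tori. The modification compares the transverse heat flux with the total heat flux.

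\begin{prop}\label{upper}
Assume \eqref{H}. Then $|\mathcal N(\ve)\cap G|\to0$, and so
\[
\limsup_{\ve\to0}|\mathcal N(\ve)|\le|D\setminus G| .
\]
Moreover, the sets $\mathcal M(\ve,\eta)=\{\ve|\nabla_b^\perp T_\ve|\le\eta\,Q_\ve\}$ satisfy
\[
\lim_{\eta\to0}\ \limsup_{\ve\to0}\ \big|\mathcal M(\ve,\eta)\,\triangle\,(D\setminus G)\big|=0 .
\]
\end{prop}

The conjectured equality, however, is false. It already fails for the field with one island chain that was used to test it in \cite[\S5]{PHH}.

\begin{theorem}\label{island}
Let $D$ carry the flat metric $\rmd\psi^2+\rmd\theta^2+\rmd\phi^2$, let $0<\delta<\frac12$, and let $B$ be given by \eqref{clebsch} with
\[
\chi=\tfrac12\psi^2+\delta\,\psi(\psi-1)\cos(2\theta-\phi).
\]
Let $I=\{4\psi(1-\psi)(1+2\delta\cos(2\theta-\phi))>1-2\delta\}$ be the island. No flux surface meets $I$, and $G=D\setminus I$ up to a null set. There is a set $I_*\subset I$, given explicitly by \eqref{SL} and \eqref{Istar}, such that
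\[
\lim_{\ve\to0}|\mathcal N(\ve)\,\triangle\, I_*|=0\qquad\text{and}\qquad 0<|I_*|<|I| .
\]
\end{theorem}

This field has no chaos. Its volume of non-integrability is $|I|$ if islands are counted and zero if they are not, and the limit of $|\mathcal N(\ve)|$ is neither. The reason is that the temperature in the island is flat to leading order, so that $\mathcal N(\ve)$ is decided by the evanescent correction. For this correction the parallel and transverse dissipation have the same average over each of the island's own tori.

We do not obtain a rate in \eqref{conv}, and we do not determine how much of a chaotic sea lies in $\mathcal N(\ve)$.

\section{Proof of Theorem \ref{main}}\label{secmain}

The guiding idea is that flux surfaces act as resistors in series. Heat can cross a flux surface only by transverse diffusion, so the whole flux $Q_\ve$ must be paid for by a temperature gradient on each of them. This gives $R\le\ve/Q_\ve$. For the opposite inequality we have to produce flux surfaces, and we find them among the level sets of the limiting temperature.

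Let $X$ be the set of $u\in H^1(D)$ with traces $0$ on $S_-$ and $1$ on $S_+$, and let $X_0=\{u\in X:B\cdot\nabla u=0\}$. The function $T_\ve$ is smooth up to the boundary, and it minimizes
\[
\mathcal E_\ve(u)=\int_D|\nabla u|^2+(\ve^{-1}-1)|\nabla_bu|^2
\]
over $X$. The minimum is $E_\ve=Q_\ve/\ve$. Set $E_0=\inf_{X_0}\|\nabla u\|_{L^2}^2$, with $E_0=\infty$ if $X_0$ is empty. When $E_0<\infty$, the closed affine space $X_0$ contains a unique minimizer, which we call $T_0$. By truncation, $0\le T_0\le1$.

\begin{lemma}\label{var}
We have $E_\ve\nearrow E_0$ as $\ve\searrow0$. If $E_0<\infty$, then \eqref{conv} holds.
\end{lemma}

\begin{proof}
Monotonicity and the bound $E_\ve\le E_0$ are immediate. If $E_\ve$ stays bounded, then $T_\ve$ is bounded in $H^1$ and $\nabla_bT_\ve\to0$ in $L^2$. Any weak limit $u$ lies in $X_0$, so $E_0\le\|\nabla u\|_{L^2}^2\le\lim E_\ve$. Finally, $T_0-T_\ve\in H^1_0(D)$ is orthogonal to $T_\ve$ for the form $\mathcal E_\ve$. Therefore $\mathcal E_\ve(T_0-T_\ve)=E_0-E_\ve\to0$, which is \eqref{conv}.
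\end{proof}

We now pass to the cross-section. For $z\in\Sigma$ and $s\in\R$, let $\Pi(z,s)$ be the point reached along the field line through $z$ when $\phi$ has increased by $s$. The map $\Pi$ is a local diffeomorphism, it is bijective on $\Sigma\times[0,2\pi)$, and $\Pi(z,s+2\pi)=\Pi(f(z),s)$. Thus the formula $u(\Pi(z,s))=v(z)$ identifies first integrals $u\in H^1(D)$ with functions $v\in H^1(\Sigma)$ such that $v\circ f=v$. Under this identification
\begin{equation}\label{reduced}
\int_D|\nabla u|^2=\int_\Sigma\nabla v\cdot M\nabla v\ \rmd\theta\,\rmd\psi ,
\end{equation}
where $M$ is a smooth positive definite matrix field. Suppose that $E_0<\infty$, and from now on let $v$ correspond to $T_0$.

The constraint $v\circ f=v$ prevents local variations, so $v$ solves no local equation. It satisfies a local maximum principle nonetheless.

\begin{lemma}\label{maxp}
Let $O\subset\Sigma$ be measurable and let $c\in\R$. If $w=(v-c)_+\mathbf 1_O$ belongs to $H^1_0(\Sigma)$, then $w=0$. The same holds for $(c-v)_+\mathbf 1_O$.
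\end{lemma}

\begin{proof}
Since $v$ is invariant, $w\circ f^{-n}=(v-c)_+\mathbf 1_{f^n(O)}$, and this function lies in $H^1_0(\Sigma)$. Hence so does
\[
w_N=\max_{|n|\le N}w\circ f^{-n}=(v-c)\mathbf 1_{P_N},\qquad P_N=\{v>c\}\cap\bigcup_{|n|\le N}f^n(O).
\]
Two Sobolev functions have the same gradient almost everywhere on the set where they agree, so $\nabla w_N=\mathbf 1_{P_N}\nabla v$. It follows that $w_N$ converges in $H^1_0$ to a function $w_\infty$ with $\nabla w_\infty=\mathbf 1_P\nabla v$, where $P=\bigcup_NP_N$. This function is $f$-invariant. Therefore $v-w_\infty$ is a competitor in \eqref{reduced}, and its gradient is $\mathbf 1_{\Sigma\setminus P}\nabla v$. Minimality forces $\nabla w_\infty=0$. Hence $w_\infty=0$ and $w=0$. The second case is symmetric.
\end{proof}

\begin{prop}\label{levels}
If $E_0<\infty$, then $T_0$ has a continuous representative. For almost every $c\in(0,1)$, the set $S_c=\{T_0=c\}$ is a flux surface, and its two sides are $\{T_0<c\}$ and $\{T_0>c\}$.
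\end{prop}

\begin{proof}
For continuity we use Lebesgue's classical oscillation argument. Extend $v$ by $0$ for $\psi<0$ and by $1$ for $\psi>1$. Fix $z\in\Sigma$ and a small $r>0$. For almost every $\rho$, the trace of $v$ on the circle of radius $\rho$ about $z$ is absolutely continuous and agrees almost everywhere with $v$. Its oscillation $\omega(\rho)$ satisfies
\[
\int_r^{\sqrt r}\omega(\rho)^2\,\frac{\rmd\rho}{\rho}\le2\pi\int_\Sigma|\nabla v|^2 .
\]
Choose such a radius $\rho\in(r,\sqrt r)$ with $\omega(\rho)\le C|\log r|^{-1/2}$. Let $O$ be the disc of radius $\rho$, and let $c$ be the maximum of $v$ on its boundary. Then $(v-c)_+\mathbf 1_O$ is an $H^1$ function. It vanishes outside $\Sigma$, because $c\ge0$, and $c=1$ if $O$ meets $\{\psi>1\}$. Lemma \ref{maxp} gives $v\le c$ almost everywhere in $O$. The minimum is treated in the same way. So the essential oscillation of $v$ on any disc of radius $r$ is at most $C|\log r|^{-1/2}$, and $v$ has a continuous representative. This representative satisfies $v\circ f=v$ everywhere.

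Let $0<c<1$. The set $\{v>c\}$ is connected. Indeed, a component $O$ that does not contain the circle $\{\psi=1\}$ would have its closure in the interior of $\Sigma$, with $v=c$ on $\pa O$. Then $(v-c)_+\mathbf 1_O\in H^1_0(\Sigma)$, contrary to Lemma \ref{maxp}. Likewise $\{v<c\}$ is connected. Consequently
\[
\{v\ge c\}=\bigcap_{0<c'<c}\overline{\{v>c'\}}
\]
is a decreasing intersection of compact connected sets, and so it is connected. The same is true of $\{v\le c\}$.

Attach a disc to each boundary circle of $\Sigma$, and extend $v$ to these discs by $0$ and $1$. The resulting sphere is the union of the two continua $\{v\ge c\}$ and $\{v\le c\}$. The sphere is unicoherent, so their intersection $C_c=\{v=c\}$ is connected. This set is compact and separates the boundary circles. By (A2) in the Appendix, for almost every $c$ it has finite length and is a point, an arc or a Jordan curve. Points and arcs do not separate the sphere, so $C_c$ is a rectifiable Jordan curve. It is invariant under $f$, and its two sides are the connected sets $\{v<c\}$ and $\{v>c\}$.
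\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U_\ve=T_\ve/E_\ve$. By Lemma \ref{cross}, the function $\varrho=|\nabla U_\ve|$ is admissible in Definition \ref{defflux}. Hence
\begin{equation}\label{Ubound}
R\le\|\nabla U_\ve\|_{L^2}^2\le\frac{\mathcal E_\ve(T_\ve)}{E_\ve^2}=\frac1{E_\ve}.
\end{equation}
By Lemma \ref{var}, $R\le1/E_0$. If $E_0=\infty$, this proves \eqref{law}. Otherwise, let $\varrho$ be any admissible function. Proposition \ref{levels} and the co-area formula (A1) give
\[
1\le\int_0^1\int_{S_c}\varrho\,\rmd\Ha\,\rmd c=\int_D\varrho\,|\nabla T_0|\le\|\varrho\|_{L^2}E_0^{1/2}.
\]
Thus $R=1/E_0$ in all cases. The remaining assertions are Lemma \ref{var} and Proposition \ref{levels}.
\end{proof}

\section{Proof of Theorem \ref{formula}}

Set $U_0=RT_0$ if $R>0$, and $U_0=0$ if $R=0$. By \eqref{conv} and \eqref{Ubound},
\begin{equation}\label{Uconv}
\nabla U_\ve\to\nabla U_0\quad\text{in }L^2(D).
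\end{equation}
Fix a Borel representative of $\nabla U_0$ and let $Z=\{\nabla U_0=0\}$. Let $\Phi_t$ be the flow of $B$, which preserves volume. Since $U_0\circ\Phi_t=U_0$, the set $Z$ is invariant up to null sets.

We first show that regular tori must carry a temperature gradient.

\begin{lemma}\label{carry}
The set $G\cap Z$ is a null set.
\end{lemma}

\begin{proof}
For $g\in L^1(D)$, let
\[
\langle g\rangle(x)=\lim_{t\to\infty}\frac1t\int_0^tg(\Phi_s(x))\,\rmd s .
\]
By Birkhoff's ergodic theorem this limit exists almost everywhere, and $g\mapsto\langle g\rangle$ is a contraction of $L^1(D)$. Let $x$ lie on a regular surface $S$. The function $|\nabla U_\ve|^2$ is continuous, so unique ergodicity, the Cauchy--Schwarz inequality and Lemma \ref{cross} give
\[
\langle|\nabla U_\ve|^2\rangle(x)=\int_S|\nabla U_\ve|^2\,\rmd\mu_S\ge\frac1{\Gamma(S)}\Big(\int_S|\nabla U_\ve|\,\rmd\Ha\Big)^2\ge\frac1{\Gamma(S)} .
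\]
By \eqref{Uconv}, $\langle|\nabla U_\ve|^2\rangle\to\langle|\nabla U_0|^2\rangle$ almost everywhere along a sequence $\ve\to0$. So $\langle|\nabla U_0|^2\rangle>0$ at all points of $G$ outside a null set. On the other hand, this average vanishes almost everywhere on the invariant set $Z$.
\end{proof}

Conversely, the tori that carry the gradient are regular.

\begin{lemma}\label{regular}
Assume \eqref{H} and $R>0$. There is a Borel set $J\subset(0,1)$ of full measure with the following property. For $c\in J$, the set $S_c$ is a regular flux surface, the measure $\nu_c=|\nabla T_0|^{-1}\Ha|_{S_c}$ is finite, and
\begin{equation}\label{gammac}
\int_{S_c}|\nabla T_0|\,\rmd\Ha=\frac1R,\qquad\Gamma(S_c)=\frac{\nu_c(S_c)}R .
\end{equation}
\end{lemma}

\begin{proof}
The co-area formula shows that $\Ha(S_c\cap Z)=0$ for almost every $c$, and that
\begin{equation}\label{disint}
\int_{D\setminus Z}g=\int_0^1\int_{S_c}g\,\rmd\nu_c\,\rmd c
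\end{equation}
for Borel functions $g\ge0$. In particular, $\nu_c$ is finite and nonzero for almost every $c$. Take $g=\eta(T_0)\,h\circ\Phi_t$ with $\eta$ and $h$ continuous. The left side of \eqref{disint} does not depend on $t$. Letting $\eta$ vary freely, $h$ through a countable dense set, and $t$ through the rationals, we find that $\nu_c$ is invariant for almost every $c$.

For $\eta\in C^1_c((0,1))$, the function $T_0+\eta(T_0)$ lies in $X_0$. Minimality of $T_0$ therefore gives
\[
0=\int_D\eta'(T_0)|\nabla T_0|^2=\int_0^1\eta'(c)\int_{S_c}|\nabla T_0|\,\rmd\Ha\,\rmd c .
\]
The inner integral is thus almost everywhere constant. Its mean is $E_0=1/R$, which proves the first identity in \eqref{gammac}.

By \eqref{H} and \eqref{disint}, for almost every $c$ the closed field lines have $\nu_c$-measure zero. If the rotational transform of $S_c$ were rational, every recurrent field line on $S_c$ would be closed. This would contradict the Poincar\'e recurrence theorem for $\nu_c$. So the transform is irrational, and $\mu_{S_c}=\nu_c/\nu_c(S_c)$. Then $\rmd\Ha/\rmd\mu_{S_c}=\nu_c(S_c)|\nabla T_0|$, whence
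\[
\Gamma(S_c)=\nu_c(S_c)\int_{S_c}|\nabla T_0|\,\rmd\Ha=\frac{\nu_c(S_c)}R<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
If $R=0$, then $Z=D$, and $G$ is a null set by Lemma \ref{carry}. There is nothing more to prove in this case.

Let $R>0$. We have $T_0^{-1}(J)\subset G$ by Lemma \ref{regular}. Up to null sets, $G\subset D\setminus Z$ by Lemma \ref{carry}, and $D\setminus Z\subset T_0^{-1}(J)$ by \eqref{disint}. So the three sets agree up to null sets. In particular $G$ is measurable, and so is $\Gamma$, by \eqref{gammac}.

For $c\in J$, the surface $S_c$ separates $x$ from $S_-$ exactly when $c<T_0(x)$. Hence $G_x$ agrees with $\{T_0<T_0(x)\}\setminus Z$ up to a null set. By \eqref{disint} and \eqref{gammac},
\[
\int_{G_x}\frac1\Gamma=\int_0^{T_0(x)}\frac{\nu_c(S_c)}{\Gamma(S_c)}\,\rmd c=R\,T_0(x).
\]
This is \eqref{Tformula}. Taking $x\in S_+$ gives \eqref{Rformula}.
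\end{proof}

\section{Proof of Corollaries \ref{kam} and \ref{shear}: KAM tori and magnetic shear}

\begin{proof}[Proof of Corollary \ref{kam}]
For (i) we use Herman's last geometric theorem \cite{FK}. It concerns a smooth annulus diffeomorphism with the intersection property and an essential $C^\infty$ invariant curve with Diophantine rotation number. It asserts that this curve is accumulated by a set of positive measure of smooth essential invariant curves, on which the map is smoothly conjugate to rotations. Our map $f$ has the intersection property, since it preserves area and each boundary circle. By \eqref{H}, the curves with rational rotation number cover a null set. The others generate regular flux surfaces, so $|G|>0$.

In (ii), $f$ is the period map of the Hamiltonian $\chi$. By the KAM theorem with its measure estimate \cite{La,Po}, for small $\delta$ all of $\Sigma$ except a set of area $O(|\delta|^{1/2})$ is covered by smooth essential invariant curves, on which $f$ is smoothly conjugate to Diophantine rotations. These curves generate regular flux surfaces. Also $f$ is analytic and none of its iterates is the identity, so \eqref{H} holds. The last assertion follows from Theorems \ref{main} and \ref{formula}.
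\end{proof}

\begin{proof}[Proof of Corollary \ref{shear}]
Let $F$ be a lift of $f$. After reversing $\theta$ if necessary, $\pa_\psi(\theta\circ F)\ge\tau>0$. By Birkhoff's theorem on area-preserving twist maps \cite{He}, the essential invariant Jordan curves are graphs over $\theta$ with a uniform Lipschitz constant. For $c\in J$, write $C_c$ as the graph of $\gamma_c$. The lifted circle maps $g_c(\theta)=\theta\circ F(\gamma_c(\theta),\theta)$ are then uniformly bi-Lipschitz. Let $m_c$ be the invariant probability measure of $g_c$, and let $\iota(c)$ be its rotation number, measured in full turns.

Fix $N$ and let $J_N=\{c\in J:\Gamma(S_c)\le N\}$. We will prove that
\begin{equation}\label{colip}
\iota(c')-\iota(c)\ge a_N(c'-c)\qquad\text{for }c<c'\text{ in }J_N,
\end{equation}
with $a_N>0$. It follows that on $J_N$ the temperature $c$ is a Lipschitz function of $\iota$. The non-Diophantine numbers form a null set, so their preimage in $J_N$ is a null set. Since $J=\bigcup_NJ_N$, this proves the corollary.

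Parametrize $S_c$ by $\Pi((\gamma_c(\theta),\theta),s)$. Then $\Ha$ is uniformly comparable to $\rmd\theta\,\rmd s$, and $\mu_{S_c}$ to $\rmd m_c\,\rmd s$. So for $c\in J_N$ we have $\rmd\theta=k_c\,\rmd m_c$, where $\int k_c\,\rmd\theta=\int k_c^2\,\rmd m_c\le C_N$. By the Cauchy--Schwarz inequality, every Borel set $Y\subset\T$ satisfies
\begin{equation}\label{CS}
|Y|^2\le m_c(Y)\int_Yk_c\,\rmd\theta ,
\end{equation}
where $|Y|$ now denotes length. Put $d=c'-c$. By \eqref{gammac} and the co-area formula, the Dirichlet energy of $T_0$ between $S_c$ and $S_{c'}$ is $d/R$. Applying the Cauchy--Schwarz inequality on each vertical segment between the two graphs, we get
\[
\int_\T\frac{d^2}{\gamma_{c'}-\gamma_c}\,\rmd\theta\le\int_{\{c<v<c'\}}|\pa_\psi v|^2\le Cd .
\]
Let $k_c^*$ be the Hardy--Littlewood maximal function of $k_c$. By Chebyshev's inequality and the maximal inequality, there is $L\ge\tau$, independent of $c,c'\in J_N$, such that the set
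\[
Y=\{\theta:\ \gamma_{c'}(\theta)-\gamma_c(\theta)\ge d/L,\quad k_c^*(g_c(\theta))\le L\}
\]
has $|Y|\ge1$. By \eqref{CS} for $c'$, we have $m_{c'}(Y)\ge1/C_N$. For $\theta\in Y$, the interval $[g_c(\theta),g_{c'}(\theta)]$ has length at least $\tau d/L$. Applying \eqref{CS} to its initial segment of that length gives
\[
m_c\big([g_c(\theta),g_{c'}(\theta)]\big)\ge\tau d/L^2 .
\]

Finally, let $h$ be the lifted distribution function of $m_c$, so that $h\circ g_c=h+\iota(c)$. Since $h(\theta)-\theta/2\pi$ is bounded, the ergodic theorem gives $\iota(c')=\int(h\circ g_{c'}-h)\,\rmd m_{c'}$. As $g_{c'}\ge g_c$,
\[
\iota(c')-\iota(c)=\int(h\circ g_{c'}-h\circ g_c)\,\rmd m_{c'}\ge\frac{\tau d}{L^2C_N},
\]
which is \eqref{colip}.
\end{proof}

\section{Proof of Proposition \ref{upper} and Theorem \ref{island}: the effective volume of non-integrability}

\subsection{Proof of Proposition \ref{upper}}
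If $R=0$, then $|G|=0$ and the first assertion is trivial. If $R>0$, then \eqref{conv} gives
\[
\ve^{-1}|\nabla_bT_\ve|^2-|\nabla_b^\perp T_\ve|^2\to-|\nabla T_0|^2\quad\text{in }L^1(D).
\]
The limit is strictly negative almost everywhere on $G$, so $|\mathcal N(\ve)\cap G|\to0$.

For the second assertion, note that $\mathcal M(\ve,\eta)=\{|\nabla_b^\perp U_\ve|\le\eta\}$. By \eqref{Uconv}, $\nabla_b^\perp U_\ve\to\nabla U_0$ in $L^2$, and $D\setminus G=Z$ up to a null set. Hence
\[
\limsup_{\ve\to0}|\mathcal M(\ve,\eta)\triangle(D\setminus G)|\le|\{0<|\nabla U_0|\le2\eta\}|,
\]
and the right side tends to zero with $\eta$.\qed

\subsection{The single-island field}
Let $B$ be as in Theorem \ref{island}, and put
\[
x=\frac{2\theta-\phi}{\sqrt5},\qquad y=\psi,\qquad A(x,y)=\frac{y(y-1)(1+2\delta\cos\sqrt5x)}{\sqrt5}.
\]
The gradients of $x$ and $y$ are orthonormal. The variable $x$ has period $2x_*$, where $x_*=\pi/\sqrt5$, and volume in $D$ projects to a constant multiple of $\rmd x\,\rmd y$. A direct computation gives
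\[
B\cdot\nabla x=\pa_yA,\qquad B\cdot\nabla y=-\pa_xA,\qquad B\cdot\nabla\phi=1 .
\]
Both $A$ and $|B|$ are analytic functions of $(x,y)$ that are even in $x$. The only critical points of $A$ are a minimum at $(0,\frac12)$ and a saddle at $(x_*,\frac12)$. If $A_*$ is the saddle value, then $I=\{A<A_*\}$.

For $\min A<a<A_*$, the level $\{A=a\}$ is a closed curve around the minimum. For $A_*<a<0$, it consists of two graphs over $x$. In each of these three families of curves, the period of the planar flow depends analytically on $a$ and tends to infinity as $a\to A_*$. So it is an irrational multiple of $2\pi$ for all but countably many $a$. For such $a$, the field lines are dense in the corresponding torus of $D$. This proves \eqref{H}. It also shows that the tori outside $\overline I$, which carry the smooth invariant measure $\Ha/|\nabla A|$, are regular flux surfaces with countably many exceptions.

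Suppose that a flux surface met $I$. The island does not separate the walls, so the corresponding Jordan curve $C\subset\Sigma$ would cross an interval of levels below $A_*$. Being closed and invariant, $C$ would contain an entire component of one of these levels in $\Sigma$. Such a component is a contractible Jordan curve, which is impossible. Hence no flux surface meets $I$, and $G=D\setminus I$ up to a null set. By Proposition \ref{upper},
\begin{equation}\label{outside}
|\mathcal N(\ve)\setminus I|\to0 .
\end{equation}

We now define $I_*$. Fix $a\in(\min A,A_*)$. Let $s\in[0,\ell]$ be arclength on the half of $\{A=a\}$ that lies in $x\ge0$, whose endpoints are on the axis $x=0$. Let $\lambda^2$, with $\lambda>0$, be the first eigenvalue of
\begin{equation}\label{SL}
-\Big(\frac{g'}{|\nabla A|}\Big)'=\lambda^2\,\frac{|B|^2}{|\nabla A|}\,g,\qquad g(0)=g(\ell)=0 .
\end{equation}
Let $g$ be the positive eigenfunction with $g(\ell/2)=1$. Then $I_*$ is the set of points of $I$ whose image $(|x|,y)$ satisfies
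\begin{equation}\label{Istar}
|g'(s)|\le\lambda\,|B|\,g(s)
\end{equation}
on the level curve through it. This inequality holds near a maximum of $g$, and it fails near $s=0$ and $s=\ell$. Since $\lambda$ and $g$ depend continuously on $a$, we have $0<|I_*|<|I|$.

\subsection{The temperature inside the island}
By uniqueness, $T_\ve$ is a function of $(x,y)$ alone, and it is even in $x$. It solves
\[
\div(\sigma\nabla T_\ve)=0,\qquad\sigma=\ve\,\mathrm{Id}+(1-\ve)\beta\otimes\beta,\qquad\beta=\frac{(\pa_yA,-\pa_xA)}{|B|}.
\]
The variation of $T_\ve$ in the island is too small for the energy estimates above to detect. We capture it by means of a positive conjugate function.

Write $q=\sigma\nabla T_\ve$. By symmetry, $q_1$ vanishes on the lines $x=0$ and $x=x_*$. Define $\Psi_\ve$ on the half-cell $[0,x_*]\times[0,1]$ by $\nabla\Psi_\ve=(q_2,-q_1)$, with $\Psi_\ve=0$ on $x=0$. It solves the elliptic equation $\div(\sigma\nabla\Psi_\ve/\det\sigma)=0$. On $y=0$ and $y=1$ we have $\pa_x\Psi_\ve=\sigma_{22}\pa_yT_\ve>0$, by Hopf's lemma. On $x=x_*$ the function $\Psi_\ve$ is constant. The maximum principle therefore gives
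\begin{equation}\label{positive}
\Psi_\ve>0\qquad\text{for }0<x\le x_* .
\end{equation}

Fix $a$ as above. Extend $s$ to a neighborhood of the half-curve so that it is constant along the gradient lines of $A$. By symmetry, $s=0$ and $s=\ell$ still describe the axis. Put $t=(A-a)/\sqrt\ve$.

\begin{lemma}\label{profile}
As $\ve\to0$,
\[
\frac{\Psi_\ve(s,t)}{\Psi_\ve(\ell/2,0)}\to e^{\lambda t}g(s)\qquad\text{in }C^1_{\rm loc}([0,\ell]\times\R).
\]
\end{lemma}

\begin{proof}
The planar metric is $h^2\rmd s^2+|\nabla A|^{-2}\rmd A^2$, where $h$ is smooth and $h=1$ on $\{A=a\}$. The matrix $\sigma$ has eigenvalue $\ve+(1-\ve)|\beta|^2$ along the level curves of $A$, and eigenvalue $\ve$ across them. Set
\[
p_\ve=\frac{\ve+(1-\ve)|\beta|^2}{h|\nabla A|},\qquad w_\ve=h|\nabla A| .
\]
Up to a common sign fixed by the orientation of $s$, the definition of $\Psi_\ve$ reads
\begin{equation}\label{CR}
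\pa_s\Psi_\ve=\sqrt\ve\,w_\ve\,\pa_tT_\ve,\qquad\pa_t\Psi_\ve=-\sqrt\ve\,p_\ve\,\pa_sT_\ve .
\end{equation}
Consequently
\[
\pa_s(w_\ve^{-1}\pa_s\Psi_\ve)+\pa_t(p_\ve^{-1}\pa_t\Psi_\ve)=0 .
\]
On compact subsets of the strip $[0,\ell]\times\R$, the coefficients converge smoothly to the positive functions $p(s)=|\nabla A|/|B|^2$ and $w(s)=|\nabla A|$, evaluated on $\{A=a\}$.

By \eqref{positive}, the normalized functions are positive solutions of uniformly elliptic equations, and they vanish on the sides $s=0,\ell$. The Harnack inequality and its boundary version, the Carleson estimate \cite{CFMS}, bound them on each compact subset of the closed strip by a constant times their value at $(\ell/2,0)$. By Schauder estimates they are precompact in $C^1_{\rm loc}$. Any limit $\Psi$ is nonnegative, vanishes on the sides, and satisfies
\[
\pa_s(w^{-1}\pa_s\Psi)+p^{-1}\pa_t^2\Psi=0,\qquad\Psi(\ell/2,0)=1 .
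\]
Apply the maximum principle to $\Psi_\ve$ in the half-disc $\{A\le a+\sqrt\ve\,t,\ x\ge0\}$. Since $\Psi_\ve$ vanishes on the axis, $\max_s\Psi_\ve(s,t)$ is nondecreasing in $t$. Hence $\Psi$ is bounded as $t\to-\infty$.

Let $g=g_1,g_2,\dots$ be the eigenfunctions of \eqref{SL}, with eigenvalues $\lambda^2=\lambda_1^2<\lambda_2^2<\cdots$. The coefficients $c_k(t)=\int_0^\ell\Psi g_k\,\rmd s/p$ satisfy $c_k''=\lambda_k^2c_k$. They are bounded as $t\to-\infty$, so $c_k(t)=c_k(0)e^{\lambda_kt}$. The derivative $g_1'$ does not vanish at the endpoints, so $|g_k|\le C_kg_1$. Since $\Psi\ge0$, it follows that $|c_k(t)|\le C_kc_1(t)$ for all $t$. Letting $t\to+\infty$ gives $c_k(0)=0$ for $k\ge2$. Thus $\Psi=e^{\lambda t}g$. The limit is unique, so the whole family converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{island}]
On the curve $\{A=a\}$ we have
\[
|\nabla_bT_\ve|^2=|\beta|^2(\pa_sT_\ve)^2,\qquad\ve|\nabla_b^\perp T_\ve|^2=|\nabla A|^2(\pa_tT_\ve)^2+\ve(1-|\beta|^2)(\pa_sT_\ve)^2 .
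\]
Let $n_\ve=\Psi_\ve(\ell/2,0)^2/\ve$. Since $|\beta|/p=|B|$, the relations \eqref{CR} and Lemma \ref{profile} give
\begin{equation}\label{dens}
\frac{|\nabla_bT_\ve|^2}{n_\ve}\to\lambda^2|B|^2g^2,\qquad\frac{\ve|\nabla_b^\perp T_\ve|^2}{n_\ve}\to(g')^2,
\end{equation}
uniformly in $s\in[0,\ell]$. The function $\lambda^2|B|^2g^2-(g')^2$ is analytic on $[0,\ell]$ and negative at $s=0$, so it has finitely many zeros. At all other points of the half-curve, $\mathbf 1_{\mathcal N(\ve)}\to\mathbf 1_{I_*}$. The same holds on the other half by symmetry. As $a$ was arbitrary, this convergence holds almost everywhere in $I$. Dominated convergence and \eqref{outside} give $|\mathcal N(\ve)\triangle I_*|\to0$. The other assertions were proved in the previous subsection.
\end{proof}

\begin{remark}
Multiplying \eqref{SL} by $g$ and integrating shows that the two limits in \eqref{dens} have the same integral against $\rmd s/|\nabla A|$, which is the invariant measure on the level curve. This is the balance mentioned in the introduction. The set $I_*$ omits neighborhoods of the top and bottom of each level curve. This agrees with the numerical observation in \cite[\S5]{PHH} that parallel transport is weak at the top and bottom of the island.
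\end{remark}

\appendix

\section{Level sets and the heat flux through an invariant surface}

We use two known facts about continuous Sobolev functions.

\medskip
\noindent(A1) \emph{The co-area formula} \cite{MSZ}. If $u\in H^1(D)$ is continuous and $g\ge0$ is Borel, then
\[
\int_Dg\,|\nabla u|=\int_\R\int_{\{u=c\}}g\,\rmd\Ha\,\rmd c .
\]

\noindent(A2) \emph{Planar level sets} \cite[Theorem 1.1]{Nt}. Let $u\in W^{1,1}_{\rm loc}$ be continuous on an open subset of the plane. Then for almost every $c$, the set $\{u=c\}$ has locally finite length, and each of its components is a point, a Jordan curve, or homeomorphic to an interval.

\medskip
The next lemma needs no regularity of the flux surface beyond finite area.

\begin{lemma}\label{cross}
For every flux surface $S$ and every $\ve\in(0,1)$,
\[
Q_\ve\le\ve\int_S|\nabla T_\ve|\,\rmd\Ha .
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the region between $S_-$ and $S$. Since $\Ha(S)<\infty$, this is a set of finite perimeter, and the part $S^*$ of its reduced boundary in the interior of $D$ is contained in $S$; see \cite[Chapter 5]{EG}. Let $n$ be the measure-theoretic outer normal. The region $\Omega$ is invariant under the flow, so $B\cdot\nabla\mathbf 1_\Omega=0$ in the sense of distributions. This means that $b\cdot n=0$ at $\Ha$-almost every point of $S^*$.

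The vector field $\ve\nabla T_\ve+(1-\ve)b\nabla_bT_\ve$ is smooth and divergence-free, and it carries the flux $Q_\ve$ into $\Omega$ through $S_-$. The Gauss--Green theorem gives
\[
Q_\ve=\int_{S^*}\big(\ve\nabla T_\ve+(1-\ve)b\nabla_bT_\ve\big)\cdot n\,\rmd\Ha=\ve\int_{S^*}\nabla T_\ve\cdot n\,\rmd\Ha ,
\]
and the claim follows.
\end{proof}

\end{document}
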